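\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{A short proof of the shape theorem for exploding sandpiles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bou-Rabee proved that an Abelian sandpile exploding on an i.i.d.\ background
of heights $2d-2$ and $2d-1$ has a deterministic limit shape. We give a short
proof. An explicit barrier, built from a distance function, shows that the
arrival times stay within a bounded distance of a stationary, subadditive
passage time. No renormalization or percolation estimates are needed.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Overview}
Put $\eta(x)$ chips on each site $x\in\Z^d$ and $M$ more on the origin. At each
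step, every site holding at least $2d$ chips \emph{topples}, passing one chip
to each neighbor. The number of topplings $v_t$ and the chip configuration
$s_t$ after $t$ steps are given by
\begin{equation}\label{eq:toppling}
v_0=0,\qquad s_t=\eta+M\delta_0+\Delta v_t,\qquad
v_{t+1}=v_t+1\{s_t\geq 2d\},
\end{equation}
where $\Delta v(x)=\sum_{y\sim x}(v(y)-v(x))$. The function $v_t$ is the
\emph{odometer}, and $\eta+M\delta_0$ is \emph{stabilizable} if the sequence
$\{v_t\}_{t\geq0}$ is eventually constant.

Fey, Levine, and Peres \cite{FLP} showed that a background $\eta\leq 2d-2$ can
absorb any number of chips. Scaling limits as $M\to\infty$ in that regime are
obtained in \cite{PS,BRrandom}. It was also shown in \cite{FLP} that adding a
chip to a sparse random set of sites can make a background \emph{explosive}:
finitely many chips at the origin then cause toppling which never stops.
Bou-Rabee \cite{BR} proved that such an explosion has a limit shape as
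$t\to\infty$. Earlier shape theorems in the same spirit are due to Gravner and
Griffeath \cite{GG} for threshold growth, and to Fey and Liu \cite{FL} for
explosions of a non-abelian sandpile on a constant background.

This paper gives a shorter proof of Bou-Rabee's theorem. The only results we
use without proof are the ergodic theorems of Kingman and Wiener and Morrey's
inequality.

\subsection{Main results}
Fix $d\geq2$ and $0<p\leq1$, and let the heights $\{\eta(x)\}_{x\in\Z^d}$ be
independent, with
\begin{equation}\label{eq:law}
\mathbf{P}(\eta(x)=2d-1)=p,\qquad \mathbf{P}(\eta(x)=2d-2)=1-p.
\end{equation}
Let $M_\eta$ be the least $M\geq1$ for which $\eta+M\delta_0$ is not
stabilizable. It is almost surely finite by \cite[Proposition 1.4]{FLP}, a fact
we recover in Lemma \ref{lemma:explodes}. In the next two statements $v_t$ is
the odometer for $M=M_\eta$, and
\[
T_\eta(x):=\min\{t\geq1: v_t(x)>0\}
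\]
is the \emph{arrival time} at $x$.

\begin{theorem}[Theorem 1.2 in \cite{BR}]\label{theorem:shape}
There is a deterministic, bounded, convex domain $\mathcal{B}(p)\subset\R^d$
such that, almost surely, for each $0<\epsilon<1$ and all large $t$,
\[
(1-\epsilon)\mathcal{B}(p)\subset\{x\in\R^d: v_t([tx])>0\}
\subset(1+\epsilon)\mathcal{B}(p).
\]
In particular, the symmetric difference of the middle set and $\mathcal{B}(p)$
has Lebesgue measure tending to zero.
\end{theorem}

The shape is the open unit ball of the norm in the following result.

\begin{theorem}[Theorem 1.3 in \cite{BR}]\label{theorem:arrival}
There is a deterministic norm $\mathcal{N}_p$ on $\R^d$ such that, almost
surely, $n^{-1}T_\eta([nx])\to\mathcal{N}_p(x)$ as $n\to\infty$, locally
uniformly in $x\in\R^d$.
\end{theorem}

Section \ref{sec:generalization} extends both theorems to dependent
backgrounds with the same two heights. The further results of \cite{BR} on
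backgrounds with heights below $2d-2$ are not treated here.

\subsection{Proof outline}
As in \cite{BR}, we compare the sandpile with a process in which each site
fires only once. This is a threshold growth model with random thresholds one
and two, an interpretation noted in \cite[Remark 1]{BR}. The proof in
\cite{BR}, which is the only earlier one we know, has three parts. The first
bounds the growth time by renormalization, chemical distance estimates for
supercritical percolation, and an induction over lattice paths. The second
approximates a `last-wave' by a subadditive quantity, with polylogarithmic
error. The third returns to the sandpile by propagating gradient bounds for the
odometer along edges and diagonals. We replace each part by a direct argument.

In Section \ref{sec:regularity}, we show that a connected set which keeps
growing fills a cube around each of its sites, in a time whose moments are all
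finite. The proof examines a maximal box in the set. It is a local form of the
face-by-face growth argument of \cite[Theorem 4.1]{FLP}, which originates in
bootstrap percolation \cite{vE,AL}. Our good cubes are a variant of those in
\cite[Proposition 2.1]{BR}.

In Section \ref{sec:slowest}, we let $\tau(x,y)$ be the time needed to reach
$y$ from the \emph{slowest} growing connected set containing $x$. With this
definition, stationarity and the triangle inequality are automatic. Shape
theorems for stationary semimetrics under a moment condition are due to Boivin
\cite{Boivin} and Bj\"orklund \cite{Bjorklund}. Since $\tau$ need not be
symmetric, we prove its convergence directly, combining Morrey's inequality
with the ergodic theorem as is customary in stochastic homogenization (see, for
example, \cite{AS}).

In Section \ref{sec:proof}, we show that repeated toppling does not speed up
the front. The main observation is that the distance to the complement of the
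growing set, truncated at its value at the origin, is a supersolution of
\eqref{eq:toppling}. Comparison with supersolutions is the least action
principle of \cite{FLP}, in the parabolic form of \cite{BRdynamic}. We also
borrow two ideas from the proof of \cite[Proposition 4.1]{BR}: subtracting the
final odometer for $M_\eta-1$ chips, and using the value at the origin as a
global upper bound.

\subsection*{Notation and conventions}
\begin{itemize}
\item We write $|x|$ for the $\ell^1$ norm, $|x|_\infty$ for the $\ell^\infty$
norm, and $x\sim y$ for neighboring sites. Paths and connectedness refer to
this adjacency.
\item For $x\in\R^d$, $[x]$ is a nearest lattice point, with ties broken by any
fixed rule.
\item $Q_r(x):=\{y\in\Z^d:|y-x|_\infty\leq r\}$ and $Q_r:=Q_r(0)$.
\item A \emph{box} is a product of $d$ finite integer intervals, its
\emph{sides}. The \emph{outer faces} of a box $B$ normal to the coordinate
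vector $e_j$ are the two boxes $(B\pm e_j)\setminus B$.
\item Backgrounds take values in $\{2d-2,2d-1\}$. A site is \emph{full} if
$\eta(x)=2d-1$.
\item Results of \cite{BR} are numbered as in the arXiv version.
\end{itemize}

\section{Regularity of threshold growth}\label{sec:regularity}
This section introduces the growth rule and bounds the time it takes to fill a
cube.

\subsection{Threshold growth preliminaries}
For $A\subset\Z^d$, let
\[
\Phi(A):=A\cup\bigl\{x\in\Z^d:\eta(x)+|\{y\in A:y\sim x\}|\geq2d\bigr\}.
\]
Thus a full site joins $A$ once it has one neighbor in $A$, and any site joins
once it has two. The map $\Phi$ is monotone. It only adds sites adjacent to
$A$, so it preserves finiteness and connectedness. We call $A$ \emph{closed}
if $\Phi(A)=A$. If $\Phi(A_t)\subset A_{t+1}$ for all $t$, then
$\bigcup_tA_t$ is closed.

For any $M\geq0$, let $V_t:=\{v_t>0\}$ be the toppled set in
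\eqref{eq:toppling}. A site $x\notin V_t$ holds
$s_t(x)=\eta(x)+M\delta_0(x)+\sum_{y\sim x}v_t(y)$ chips, and therefore
\begin{equation}\label{eq:lower}
\Phi(V_t)\subset V_{t+1}.
\end{equation}
By the same formula, a site $x\neq0$ can topple only after one of its neighbors
has. By induction,
\begin{equation}\label{eq:paths}
\text{each site of $V_t$ is joined to $0$ by a path in $V_t$ with fewer than
$t$ steps.}
\end{equation}

\subsection{A cube-filling property}
For $r\geq1$, call $Q_r(x)$ \emph{good} if every axis-parallel segment of $r$
consecutive sites in $Q_r(x)$ contains a full site.

\begin{lemma}\label{lemma:filling}
Let $Q=Q_r(x)$ be good. Let $A$ be a connected set which contains $x$ and a
site at $\ell^\infty$ distance at least $r-1$ from $x$. If
$\Phi(A)\cap Q\subset A$, then $Q\subset A$.
\end{lemma}

\begin{proof}
Let $B$ be a maximal box with $x\in B\subset A\cap Q$. Each outer face of $B$
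is either contained in $Q$ or disjoint from it. We claim that
\begin{equation}\label{eq:face}
\text{an outer face $F$ of $B$ which is contained in $Q$ does not meet $A$.}
\end{equation}
Indeed, every site of $F$ has a neighbor in $B$. Hence a site of $F$ adjacent
to $F\cap A$ has two neighbors in $A$, and so lies in
$\Phi(A)\cap Q\subset A$. As $F$ is connected, $F\cap A\neq\emptyset$ would
force $F\subset A$, and the box $B\cup F$ would contradict maximality.

Take a path in $A$ from $x$, stopped when it first reaches $\ell^\infty$
distance $r-1$ from $x$. It stays in $Q$, so by \eqref{eq:face} it stays in
$B$. Thus some side of $B$, say the $i$th, has at least $r$ sites.

For $j\neq i$, each outer face of $B$ normal to $e_j$ now contains a segment of
$r$ sites. If such a face were contained in $Q$, it would contain a full site.
That site is adjacent to $B$, so it would lie in $\Phi(A)\cap Q\subset A$,
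contrary to \eqref{eq:face}. Hence $B$ and $Q$ have the same $j$th side for
every $j\neq i$. Since $d\geq2$, we may repeat this paragraph with one such $j$
in place of $i$. This gives $B=Q$.
\end{proof}

Define
\[
R(x):=\min\{r\geq1: Q_k(x)\text{ is good for all }k\geq r\},\qquad
W(x):=(2R(x)+1)^d.
\]
A union bound over segments gives
\begin{equation}\label{eq:tail}
\mathbf{P}(R(x)>r)\leq\sum_{k\geq r}d(2k+1)^d(1-p)^k,
\end{equation}
so the stationary field $W$ has finite moments of all orders. From now on we
work on the almost sure event that $R$ is finite everywhere.

\subsection{Seeds}
A \emph{seed} is a finite connected set $A$ with
$\bigcup_t\Phi^t(A)=\Z^d$. If $A$ is a seed, then so is $\Phi(A)$, and
$\Phi(A)\neq A$.

\begin{lemma}\label{lemma:seed}
If $A$ is a seed and $x\in A$, then $Q_{R(x)}(x)\subset\Phi^{W(x)}(A)$.
\end{lemma}

\begin{proof}
Let $Q=Q_{R(x)}(x)$. The sets $\Phi^t(A)\cap Q$ increase, so for some
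$t\leq|Q|=W(x)$ the seed $A'=\Phi^t(A)$ satisfies $\Phi(A')\cap Q\subset A'$.
As $\Phi(A')\neq A'$, some site outside $Q$ is adjacent to $A'$. Hence $A'$
contains a site at $\ell^\infty$ distance at least $R(x)$ from $x$, and Lemma
\ref{lemma:filling} gives $Q\subset A'$.
\end{proof}

\begin{lemma}\label{lemma:explodes}
The cube $Q_r$ is a seed for every $r>R(0)$. Moreover, $M_\eta<\infty$, and
$T_\eta(x)<\infty$ for every $x$.
\end{lemma}

\begin{proof}
A closed connected set which contains $0$ and is not contained in $Q_{R(0)}$
must be $\Z^d$: apply Lemma \ref{lemma:filling} to
$Q_{R(0)},Q_{R(0)+1},\ldots$ in turn. Taking this set to be
$\bigcup_t\Phi^t(Q_r)$ proves the first claim. By \eqref{eq:lower} and
\eqref{eq:paths} it also follows that, for every $M$, the set
$V:=\bigcup_tV_t$ is either $\Z^d$ or a subset of $Q_{R(0)}$.

If $\eta+M\delta_0$ is stabilizable, then $V$ is finite, so
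$V\subset Q_{R(0)}$ and the number of chips in $Q_{R(0)+1}$ is conserved. Each
site $x$ ends with at most $2d-1\leq\eta(x)+1$ chips, so $M\leq|Q_{R(0)+1}|$.
Thus $M_\eta<\infty$.

If $M=M_\eta$ and $V$ were finite, some site would topple infinitely often.
Then so would its neighbors, and hence every site, a contradiction. So
$V=\Z^d$ in this case.
\end{proof}

\section{The slowest seed}\label{sec:slowest}
We now turn threshold growth into a subadditive passage time and prove that it
converges.

\subsection{The passage time}
For $x,y\in\Z^d$, define
\[
\tau(x,y):=\inf\{t\geq0: y\in\Phi^t(A)\text{ for every seed }A\ni x\}.
\]
This is measurable, since there are only countably many finite subsets of
$\Z^d$. Replacing $\eta$ by $\eta(\cdot+a)$ replaces $\tau(x,y)$ by
$\tau(x+a,y+a)$. Clearly $\tau(x,x)=0$, and Lemma \ref{lemma:seed} gives
\begin{equation}\label{eq:step}
\tau(x,y)\leq W(x)\qquad\text{for }y\sim x.
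\end{equation}
If $\tau(x,y)<\infty$ and $A$ is a seed containing $x$, then
$\Phi^{\tau(x,y)}(A)$ is a seed containing $y$. Therefore
\begin{equation}\label{eq:triangle}
\tau(x,z)\leq\tau(x,y)+\tau(y,z).
\end{equation}
Summing \eqref{eq:step} along a path shows that every $\tau(x,y)$ is finite
and integrable.

\subsection{Convergence of the passage time}
We use three classical results.
\begin{itemize}
\item \emph{Kingman's theorem} \cite{Kingman}. If $\theta$ preserves
$\mathbf{P}$ and $f_n\geq0$ are integrable with
$f_{m+n}\leq f_m+f_n\circ\theta^m$, then $f_n/n$ converges almost surely and in
$L^1$ to a $\theta$-invariant limit.
\item \emph{Wiener's theorem} \cite{Wiener}. The averages over $Q_n$ of a
stationary, integrable random field on $\Z^d$ converge almost surely to a
finite limit.
\item \emph{Morrey's inequality} \cite[Section 9.3]{Brezis}. If $f$ is
Lipschitz on $U=[-L,L]^d$, then
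$|f(x)-f(y)|\leq C_{d,L}\|\nabla f\|_{L^{2d}(U)}|x-y|^{1/2}$ for all
$x,y\in U$.
\end{itemize}

\begin{prop}\label{prop:convergence}
There is a deterministic seminorm $\mathcal{N}_p$ on $\R^d$ such that, almost
surely, $n^{-1}\tau(0,[nx])\to\mathcal{N}_p(x)$ locally uniformly.
\end{prop}

\begin{proof}
Translation by a nonzero $z\in\Z^d$ is ergodic for a product measure. So by
\eqref{eq:triangle} and Kingman's theorem, almost surely, for all $z\in\Z^d$,
\begin{equation}\label{eq:rays}
n^{-1}\tau(0,nz)\to\mu(z):=\lim_{k\to\infty}k^{-1}\mathbf{E}\,\tau(0,kz).
\end{equation}
The function $\mu$ is subadditive by \eqref{eq:triangle} and stationarity. It
is even because the law of $\eta$ is invariant under $x\mapsto-x$.

Extend $\tau(0,\cdot)$ to a function $u$ on $\R^d$ by multilinear interpolation
on unit cells, and let $u_n(x):=n^{-1}u(nx)$. By \eqref{eq:step} and
\eqref{eq:triangle}, $|u(x)-u(y)|\leq\max\{W(x),W(y)\}$ for neighboring sites.
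Hence on each cell the partial derivatives of $u$ are bounded by the largest
value of $W$ at a corner. For each integer $L\geq1$, this gives
\begin{equation}\label{eq:gradient}
\int_{[-L,L]^d}|\nabla u_n|^{2d}\leq C_d\,n^{-d}\sum_{z\in Q_{nL}}W(z)^{2d}.
\end{equation}
By Wiener's theorem the right side is almost surely bounded in $n$. By Morrey's
inequality, $\{u_n\}$ is almost surely equicontinuous on bounded sets.

Let $x=z/k$ be a rational point, where $z\in\Z^d$ and $k\geq1$, and put
$j=\lfloor n/k\rfloor$. As $n\to\infty$, we have $jz/n\to x$ and
$u_n(jz/n)=n^{-1}\tau(0,jz)\to\mu(z)/k$. So $u_n(x)\to\mu(z)/k$ by
equicontinuity. An equicontinuous sequence which converges on a dense set
converges locally uniformly. Thus $u_n$ converges locally uniformly to a
continuous function $\mathcal{N}_p$ with $\mathcal{N}_p(z/k)=\mu(z)/k$ for all
$z$ and $k$. This identity shows that $\mathcal{N}_p$ is deterministic, and
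that on rational points it is even, subadditive, and homogeneous under positive
rational scalars. By continuity it is a seminorm. Finally,
$n^{-1}\tau(0,[nx])=u_n([nx]/n)$ has the same locally uniform limit.
\end{proof}

\section{Proof of Theorems \ref{theorem:shape} and \ref{theorem:arrival}}
\label{sec:proof}
By \eqref{eq:lower}, the toppled set spreads at least as fast as threshold
growth. It remains to show that it spreads no faster. This is a deterministic
statement.

\subsection{A barrier for the odometer}

\begin{prop}\label{prop:barrier}
Let $M=M_\eta$. If $r$ is large enough, depending on $\eta$, then
$V_t\subset\Phi^t(Q_r)$ for all $t\geq0$.
\end{prop}

\begin{proof}
The sandpile $\eta+(M-1)\delta_0$ is stabilizable. Its final odometer $g$ has
finite support by \eqref{eq:paths}, and its final configuration is
\[
\sigma:=\eta+(M-1)\delta_0+\Delta g\leq2d-1.
\]
Take $r$ so large that $g=0$ and $\sigma=\eta$ outside $Q_r$. Set
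\[
A_t:=\Phi^t(Q_r),\qquad D_t(x):=\min_{z\in\Z^d\setminus A_t}|x-z|,\qquad
w_t(x):=\min\{D_t(x),D_t(0)\}.
\]
Both $D_t$ and $w_t$ are nondecreasing in $t$. As $g+w_t$ vanishes outside
$A_t$, it suffices to prove $v_t\leq g+w_t$.

\smallskip\noindent
\emph{Step 1: The supersolution inequality.} We show that for all $x$ and $t$,
\begin{equation}\label{eq:super}
\sigma(x)+\delta_0(x)+\sum_{y\sim x}w_t(y)<2d\,(w_{t+1}(x)+1).
\end{equation}
If $x\notin A_{t+1}$, then $\sigma(x)+\delta_0(x)=\eta(x)$, and
$w_t(y)\leq1\{y\in A_t\}$ for $y\sim x$. So the left side is at most
$\eta(x)+|\{y\in A_t:y\sim x\}|$, which is less than $2d$ because
$x\notin\Phi(A_t)$.

If $x\in A_{t+1}$, then $m:=w_{t+1}(x)\geq1$. Since $\sigma\leq2d-1$, it is
enough to check that
\begin{equation}\label{eq:sum}
\sum_{y\sim x}w_t(y)\leq2dm-\delta_0(x).
\end{equation}

Suppose first that $m=D_{t+1}(0)$. Then every term in the sum is at most $m$.
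If moreover $x=0$, one step towards a nearest site outside $A_{t+1}$ leads to a
neighbor $y$ with $w_t(y)\leq D_{t+1}(y)\leq m-1$. This gives \eqref{eq:sum}.

Otherwise $x\neq0$ and $m=D_{t+1}(x)$. Choose $z\notin A_{t+1}$ with
$|x-z|=m$. Since $\eta(z)\geq2d-2$ and $z\notin\Phi(A_t)$, at most one of the
$2d$ neighbors $z+e$ of $z$ lies in $A_t$. If $z+e\notin A_t$, then
\[
D_t(x+e)\leq|(x+e)-(z+e)|=m.
\]
So $D_t\leq m$ at all neighbors of $x$, with at most one exception. Also
$D_t(y)\leq|y-z|$, which is at most $m+1$ for every $y\sim x$ and equals $m-1$
for at least one. The latter neighbor compensates for the exception, so
$\sum_{y\sim x}D_t(y)\leq2dm$, and \eqref{eq:sum} follows.

\smallskip\noindent
\emph{Step 2: Comparison.} The bound $v_t\leq g+w_t$ holds at $t=0$. Assume it
at time $t$. If $s_t(x)<2d$, then
$v_{t+1}(x)=v_t(x)\leq g(x)+w_{t+1}(x)$. If $s_t(x)\geq2d$, then
\eqref{eq:toppling}, the inductive hypothesis, and \eqref{eq:super} give, in
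this order,
\begin{align*}
2d\,v_{t+1}(x)&\leq\eta(x)+M\delta_0(x)+\sum_{y\sim x}v_t(y)\\
&\leq2d\,g(x)+\sigma(x)+\delta_0(x)+\sum_{y\sim x}w_t(y)\\
&<2d\,\bigl(g(x)+w_{t+1}(x)+1\bigr).
\end{align*}
All of these quantities are integers, so $v_{t+1}(x)\leq g(x)+w_{t+1}(x)$.
\end{proof}

\subsection{Convergence of the exploding sandpile}

\begin{proof}[Proof of Theorem \ref{theorem:arrival}]
Fix $r>R(0)$ large enough for Proposition \ref{prop:barrier}, and let
$h(x):=\min\{t\geq0:x\in\Phi^t(Q_r)\}$. By Lemma \ref{lemma:explodes}, $Q_r$ is
a seed and
\[
K:=\max_{y\in Q_r}\max\{T_\eta(y),\tau(0,y)\}<\infty.
\]
We claim that for all $x\in\Z^d$,
\[
h(x)\leq T_\eta(x)\leq h(x)+K\qquad\text{and}\qquad
h(x)\leq\tau(0,x)\leq h(x)+K.
\]
The lower bounds follow from Proposition \ref{prop:barrier} and from the
definition of $\tau$, respectively. For the upper bounds, note that $Q_r$ is
contained in $V_K$, and in $\Phi^K(A)$ for every seed $A\ni0$. By
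\eqref{eq:lower} and monotonicity, $\Phi^t(Q_r)$ is then contained in $V_{K+t}$
and in $\Phi^{K+t}(A)$. This proves the claim, and so
\[
\sup_{x\in\Z^d}|T_\eta(x)-\tau(0,x)|\leq K.
\]
Convergence now follows from Proposition \ref{prop:convergence}. By
\eqref{eq:paths}, $T_\eta(x)>|x|$. Hence $\mathcal{N}_p(x)\geq|x|$, and
$\mathcal{N}_p$ is a norm.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:shape}]
Let $\mathcal{B}(p):=\{\mathcal{N}_p<1\}\subset[-1,1]^d$. The set
\[
\{x\in\R^d:v_t([tx])>0\}=\{x\in\R^d:t^{-1}T_\eta([tx])\leq1\}
\]
also lies in $[-1,1]^d$, by \eqref{eq:paths}. For large $t$, Theorem
\ref{theorem:arrival} gives $|t^{-1}T_\eta([tx])-\mathcal{N}_p(x)|<\epsilon$
throughout this cube, which implies both inclusions. The symmetric difference
then has measure at most $(1+\epsilon)^d-(1-\epsilon)^d$ times that of
$\mathcal{B}(p)$.
\end{proof}

\section{A generalization}\label{sec:generalization}
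The law \eqref{eq:law} entered only through \eqref{eq:tail} and Proposition
\ref{prop:convergence}. Independence can therefore be replaced by a moment
condition.

\begin{theorem}
Let $d\geq2$, and let $\eta:\Z^d\to\{2d-2,2d-1\}$ be stationary and ergodic
under translations by a finite index subgroup $\mathcal{L}\subset\Z^d$. Suppose
that $\mathbf{E}[R(x)^{2d^2}]<\infty$ for every $x$. Then $M_\eta<\infty$
almost surely and the conclusions of Theorems \ref{theorem:shape} and
\ref{theorem:arrival} hold, except that the limiting norm may be asymmetric.
\end{theorem}

\begin{proof}
Only Proposition \ref{prop:convergence} needs attention. For
$z\in\mathcal{L}$, Kingman's theorem gives a limit of $n^{-1}\tau(0,nz)$,
almost surely and in $L^1$. For $a\in\mathcal{L}$, \eqref{eq:triangle} gives
\[
|\tau(a,a+nz)-\tau(0,nz)|\leq\tau(0,a)+\tau(a,0)+\tau(nz,a+nz)+\tau(a+nz,nz),
\]
and the mean of the right side is finite and independent of $n$. So the limit
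is $\mathcal{L}$-invariant, hence constant. Thus \eqref{eq:rays} holds for
$z\in\mathcal{L}$, which suffices because every rational point is of the form
$z/k$ with $z\in\mathcal{L}$. To bound \eqref{eq:gradient}, choose $\ell\geq1$
with $\ell\Z^d\subset\mathcal{L}$ and apply Wiener's theorem on each coset of
$\ell\Z^d$. The rest is unchanged, apart from the claim that $\mu$ is even.
\end{proof}

This includes the Bernoulli clouds and the random and periodic checkerboards
with heights $2d-2$ and $2d-1$ constructed in \cite[Section 5.2]{BR}. In those
examples, the probability that a given segment of $r$ sites contains no full
site is exponentially small in $r$. The union bound in \eqref{eq:tail} then
gives all moments of $R$.

\end{document}
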